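\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rG}{\mathsf{G}}
\newcommand{\rV}{\mathsf{V}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rT}{\mathsf{T}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ux}{\underline{x}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\diag}{diag}

\title{Determinantal random subgraphs by elimination}
\author{Claude}
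\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and L\'evy computed the law of the determinantal random subgraph attached to a space of $1$-forms that contains, or is contained in, the space of exact forms of a finite graph, and they extended their result to linear matroids. We give a short proof of these three theorems, partition functions included.

The weights come from the Cauchy--Binet formula and one product of block matrices. Graph theory enters through a single observation: a spanning subgraph is connected when its reduced boundary map is onto over the integers, and acyclic when its coboundary map is.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

\subsection{Determinantal spanning trees and their relatives}

The count of spanning trees by a determinant goes back to Kirchhoff \cite{Kirchhoff}. Its probabilistic form is the transfer current theorem of Burton and Pemantle \cite{BP}: the edges of a uniform spanning tree form a determinantal process, whose kernel is the orthogonal projection on exact $1$-forms. Lyons \cite{Lyons} studied the process attached to an arbitrary subspace and its relation to matroids, and Kenyon \cite{Kenyon} found determinantal measures on cycle-rooted spanning forests and on spanning unicycles.

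Kassel and L\'evy \cite{KL} described what happens when the space of exact forms is enlarged, or cut down, by $k$ dimensions. The random tree gains $k$ cycles, or breaks into $k+1$ pieces, and each configuration is weighted by the squared modulus of a $k\times k$ determinant. The purpose of this paper is to simplify the proof of that result.

\subsection{Main results}

Let $\rG$ be a finite connected graph with positive edge weights $\ux=(x_e)$. We write $\ux^I=\prod_{e\in I}x_e$, and $\rT(\ux)$ for the sum of $\ux^T$ over all spanning trees $T$. Scalars are real or complex, $d$ is the discrete derivative, and $\Pi$ is the orthogonal projection on $(\im d)^\perp$. The three statements below are due to Kassel and L\'evy.\footnote{Statement numbers refer to the current arXiv version of \cite{KL}. Propositions 8.2, 8.4 and 13.14 there also express the partition functions through auxiliary operators, which serve one of the proofs and will not be needed here.}

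\subsubsection{The connected case}
The process attached to $\im d\oplus\Vect(\theta_1,\dots,\theta_k)$ is a connected spanning subgraph with $k$ independent cycles. The probability of such a subgraph $K$ is proportional to its term in the sum
\begin{equation}\label{eq:introC}
\sum_K\big|\det\big(\theta_i(z_j)\big)\big|^2\,\ux^K=\rT(\ux)\det\big(\langle\Pi\theta_i,\Pi\theta_j\rangle\big),
\end{equation}
where $(z_1,\dots,z_k)$ is an integral basis of the cycles of $K$. This is \cite[Theorem 8.1, Proposition 8.2]{KL}, and Theorem~\ref{thm:connected} below.

\subsubsection{The acyclic case}
Let $q_1,\dots,q_k$ be linearly independent functions on the vertices, each with sum zero. The process attached to $\{df:\langle q_1,f\rangle=\dots=\langle q_k,f\rangle=0\}$ is a spanning forest with $k+1$ trees. The probability of a forest $F$, whose trees have vertex sets $V_0,\dots,V_k$, is proportional to its term in the sum
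\begin{equation}\label{eq:introF}
\sum_F\big|\det\big(q_i(V_j)\big)_{1\le i,j\le k}\big|^2\,\ux^F=\rT(\ux)\det\big(\langle q_i,Gq_j\rangle\big),
\end{equation}
where $q_i(V_j)=\sum_{v\in V_j}q_i(v)$ and $G$ is the Green function. This is \cite[Theorems 8.3 and 11.3, Propositions 8.4 and 10.4]{KL}; see Theorem~\ref{thm:acyclic} and Section~\ref{sec:symanzik}.

\subsubsection{The matroidal case}
The connected case extends to any real or complex linear matroid. Bases $T$ replace spanning trees and carry weights $w(T)$. The weight of $K$ acquires the factor $w(T)$, where $T\subseteq K$ is a basis used to define $z_1,\dots,z_k$. This is \cite[Theorem 13.13, Proposition 13.14]{KL}, and Theorem~\ref{thm:matroid} below.

\subsection{Method of proof}

\subsubsection{Elimination}
In both graphical cases, the probability of a subgraph is read from the determinant of a square linear system. The unknown is a chain $y$ on $K$, or a function $f$ vanishing at a root vertex:
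\[
\begin{cases}\partial y=0,\\ \theta_1(y)=\dots=\theta_k(y)=0,\end{cases}
\qquad\qquad
\begin{cases}df=0\text{ on }F,\\ \langle q_1,f\rangle=\dots=\langle q_k,f\rangle=0.\end{cases}
\]
When a group of equations defines a surjective map, one can solve it first and substitute the solutions in the remaining equations. This multiplies the determinant by a unit (Lemma~\ref{lem:elim}), hence by a sign if the map is onto over $\Z$. Now the first line of each system is onto over $\Z$ exactly when $K$ is connected, or $F$ acyclic. Its solutions are the cycles of $K$, or the functions constant on each tree of $F$. Substituting them in the second line gives the weights in \eqref{eq:introC} and \eqref{eq:introF}.

\subsubsection{Comparison with the earlier proofs}
Two methods are given in \cite{KL}. The first combines identities in exterior powers of chains and cochains with the mean projection theorem of \cite{KLgrass}. We use neither ingredient.

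The second method is the simplest earlier one known to us, and we share its plan of making a minor block triangular. It first finds the support by Euler's relation. It then attaches a spanning tree to each configuration and modifies a basis by the projections associated with this tree. The diagonal blocks are evaluated by means of fundamental cycles and cuts, and of the cycle-tree and coboundary-tree identities \cite[Propositions 2.1, 3.1, 3.3]{KL}. For forests, all this takes place in the orthogonal complement of the subspace, which requires a formula for complementary minors \cite[Lemma 5.2]{KL} and a basis built from the cycles of the whole graph.

Surjectivity over $\Z$ replaces these steps. No auxiliary tree is chosen, so nothing has to be proved about fundamental cycles, fundamental cuts or unimodularity. The support comes from the same lemma as the weights. Forests need no orthogonal complement: we evaluate one determinant twice, eliminating each line of the system in turn. For matroids, where the weight is defined through a basis $T$, the gain is smaller, and our argument amounts to a short completion of the second proof sketched in \cite{KL}.

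\subsection{Toolbox}

Our tools are classical, and we claim only their use in this proof. Lemma~\ref{lem:law} is the usual formula for the law of a projection process \cite{Lyons}. Lemma~\ref{lem:elim} is a matrix form of the multiplicativity of determinants in exact sequences \cite[Appendix A]{GKZ}, closely related to Schur's formula. Both are proved below. For $k=0$, we recover the familiar proof of the matrix-tree theorem by the Cauchy--Binet formula.

Several other works are close to ours. For $k=1$, the coefficients in \eqref{eq:introF} were identified with squared minors by Patterson \cite{Patterson} and Amini \cite[Section 3]{Amini}, on the side of the cycle space. Piquerez \cite{Piquerez} defines Symanzik polynomials with parameters by appending the parameters to a boundary matrix; up to transposition, this is the matrix we use for forests. Bordered determinants describe general determinantal processes in \cite{TBUA}. Identity \eqref{eq:introF} is a relative of the all minors matrix-tree theorem \cite{Chaiken}, and formulas of the type \eqref{eq:introC} appear in \cite{LLY,PSS}.

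\subsection{Organization of the paper}

Sections~\ref{sec:graphs} and~\ref{sec:toolbox} contain the notation and three lemmas. The graphical theorems are proved in Section~\ref{sec:subgraphs} and the matroidal one in Section~\ref{sec:matroids}. Section~\ref{sec:mixed}, on which nothing else depends, applies the method to a family of measures whose weights were left uncomputed in \cite{KL}.

\section{Cycles and coboundaries}\label{sec:graphs}

In this section, we express connectedness and acyclicity as properties of an incidence matrix.

\subsection{Graphs and matrices}

Let $\K$ be $\mathbb R$ or $\mathbb C$. For a matrix $A$, we write ${}^t\!A$ for its transpose, $A^\dagger$ for its conjugate transpose, and $A_I$ for the submatrix formed by the rows indexed by $I$.

Let $\rG=(\rV,\rE)$ be a finite connected graph, in which loops and multiple edges are allowed. Each edge $e$ is given an orientation, from $e^-$ to $e^+$. Subgraphs are spanning and are identified with subsets of $\rE$. We fix a root $o\in\rV$ and put $\rV'=\rV\setminus\{o\}$ and $n=|\rV'|$. For $k\ge0$, let $\cC_k(\rG)$ be the set of connected subgraphs with $n+k$ edges, and $\cF_k(\rG)$ the set of acyclic subgraphs with $n-k$ edges.

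Chains $c$ and $1$-forms $\alpha$ are both vectors of $\K^\rE$, paired by $\alpha(c)=\sum_e\alpha_ec_e$. The derivative of a function $f$ on $\rV$ is the form $(df)_e=f(e^+)-f(e^-)$. Constants play no role, so we normalize functions by $f(o)=0$ and regard $d$ as an $\rE\times\rV'$ integer matrix. It is injective, since $\rG$ is connected. Its transpose $\partial$ gives the boundary of a chain without the coefficient at $o$. That coefficient is minus the sum of the others, so $\ker\partial$ is the space of cycles.

For a subgraph $I$, put $\partial_I={}^t(d_I)$. The group of integral cycles of $I$, and the group of integral coboundaries vanishing on $I$, are
\[
Z_1(I)=\{z\in\Z^I:\partial_Iz=0\},\qquad B^1(\rG,I)=\{df:f\in\Z^{\rV'},\ d_If=0\}.
\]

\subsection{Connected and acyclic subgraphs}

\begin{lemma}\label{lem:onto}
Let $I$ be a subgraph of $\rG$.
\begin{enumerate}
\item If $I$ is connected, $\partial_I:\Z^I\to\Z^{\rV'}$ is onto. Otherwise the rows of $\partial_I$ are linearly dependent.
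\item If $I$ is acyclic, $d_I:\Z^{\rV'}\to\Z^I$ is onto. Otherwise the rows of $d_I$ are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path from $o$ to $v$ in $I$ is sent by $\partial_I$ to the basis vector indexed by $v$. If $I$ is disconnected, the rows indexed by a component avoiding $o$ add up to zero.

(2) If $I$ is acyclic, deleting an edge $e\in I$ cuts its tree in two parts, at least one of which avoids $o$. The indicator of that part is sent by $d_I$ to the basis vector indexed by $e$, up to sign. If $I$ contains a cycle, the signed sum of the rows along it is zero.
\end{proof}

\section{Determinantal toolbox}\label{sec:toolbox}

This section gathers the linear algebra that we need.

\subsection{Determinantal measures}

Let $S$ be a finite set with positive weights $(x_e)_{e\in S}$, and put $\Lambda=\diag(x_e)$. We give $\K^S$ the inner product $\langle\alpha,\beta\rangle=\alpha^\dagger\Lambda\beta$. For a matrix $A$ with rows indexed by $S$ and with $r$ columns, the Cauchy--Binet formula reads
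\begin{equation}\label{eq:CB}
\det(A^\dagger\Lambda A)=\sum_{I\subseteq S,\ |I|=r}|\det A_I|^2\,\ux^I.
\end{equation}

A random subset $\X$ of $S$ is \emph{determinantal associated with} a subspace $H\subseteq\K^S$ if, for every $J\subseteq S$, the probability $\P(J\subseteq\X)$ is the principal minor indexed by $J$ of the orthogonal projection on $H$. Rescaling the basis vectors does not change principal minors. We may therefore compute them in the canonical basis, instead of its normalized version used in \cite{KL}.

\begin{lemma}\label{lem:law}
If the $r$ columns of $A$ form a basis of $H$, then $|\X|=r$ almost surely, and for $|I|=r$,
\[
\P(\X=I)=|\det A_I|^2\,\ux^I\big/\det(A^\dagger\Lambda A).
\]
\end{lemma}

\begin{proof}
The projection on $H$ has matrix $A(A^\dagger\Lambda A)^{-1}A^\dagger\Lambda$. Its rank is $r$, so $|\X|\le r$ almost surely. For $|I|=r$, it follows that $\P(\X=I)=\P(I\subseteq\X)$. This is the determinant of the product of square matrices $A_I(A^\dagger\Lambda A)^{-1}(A_I)^\dagger\diag(x_e)_{e\in I}$, which has the stated value. By \eqref{eq:CB}, these values add up to $1$.
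\end{proof}

\subsection{An elimination formula}

\begin{lemma}\label{lem:elim}
Let $R$ be $\Z$ or $\K$. Let $M:R^{m+p}\to R^m$ be linear and onto, and let the columns of $Z$ form an $R$-basis of $\ker M$. Then $Z$ has $p$ columns, and there is a unit $u$ of $R$ such that, for every $p\times(m+p)$ matrix $L$ over $\K$,
\[
\det\begin{pmatrix}M\\L\end{pmatrix}=u\,\det(LZ).
\]
In particular, $u=\pm1$ when $R=\Z$.
\end{lemma}

\begin{proof}
Choose a matrix $N$ over $R$ with $MN=\Id$. Then $R^{m+p}=\im N\oplus\ker M$, so the columns of $(N\ \ Z)$ form a basis of $R^{m+p}$. This matrix is therefore square, and its determinant is a unit $u^{-1}$ of $R$. It remains to take determinants in
\[
\begin{pmatrix}M\\L\end{pmatrix}\begin{pmatrix}N&Z\end{pmatrix}=\begin{pmatrix}\Id&0\\LN&LZ\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Determinantal spanning subgraphs}\label{sec:subgraphs}

We now take $S=\rE$ and prove the two graphical theorems. We write $\Delta=d^\dagger\Lambda d$ for the Laplacian with the row and column of $o$ removed, and $\Pi$ for the orthogonal projection on $(\im d)^\perp$. An integer $k\ge0$ is fixed.

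\subsection{Connected spanning subgraphs}

\begin{theorem}[Kassel--L\'evy]\label{thm:connected}
Let $H=\im d\oplus\Vect(\theta_1,\dots,\theta_k)$ have dimension $n+k$, and let $\X$ be determinantal associated with $H$. Then $\X\in\cC_k(\rG)$ almost surely. For every $K\in\cC_k(\rG)$ and every $\Z$-basis $(z_1,\dots,z_k)$ of $Z_1(K)$,
\[
\P(\X=K)=\frac{\big|\det\big(\theta_i(z_j)\big)\big|^2\,\ux^K}{\rT(\ux)\det\big(\langle\Pi\theta_i,\Pi\theta_j\rangle\big)}.
\]
\end{theorem}

\begin{proof}
Let $\Theta$ be the matrix with columns $\theta_1,\dots,\theta_k$, and apply Lemma~\ref{lem:law} to $A=(d\ \ \Theta)$. For a set $K$ of $n+k$ edges, transposition gives
\begin{equation}\label{eq:minorK}
\det A_K=\det\begin{pmatrix}\partial_K\\{}^t(\Theta_K)\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:onto}, this vanishes unless $K$ is connected, in which case $\partial_K$ is onto over $\Z$. Its kernel is $Z_1(K)$, so Lemma~\ref{lem:elim} gives $\det A_K=\pm\det(\theta_i(z_j))$.

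It remains to compute the denominator. Replacing each $\theta_i$ by $\Pi\theta_i$ subtracts from it a combination of the columns of $d$. This leaves the determinant of $A^\dagger\Lambda A$ unchanged and makes the matrix block diagonal, so
\begin{equation}\label{eq:gram}
\det(A^\dagger\Lambda A)=\det(d^\dagger\Lambda d)\,\det\big(\langle\Pi\theta_i,\Pi\theta_j\rangle\big).
\end{equation}
Finally, \eqref{eq:CB} and the case $k=0$ of the first paragraph show that $\det\Delta=\rT(\ux)$.
\end{proof}

Summing over $K$ gives \eqref{eq:introC}.

\subsection{Acyclic spanning subgraphs}

Given chains $c_1,\dots,c_k\in\K^\rE$, let $Q$ be the $k\times n$ matrix of the map $f\mapsto(df(c_1),\dots,df(c_k))$.

\begin{theorem}[Kassel--L\'evy]\label{thm:acyclic}
Let $H=\{\alpha\in\im d:\alpha(c_1)=\dots=\alpha(c_k)=0\}$ have dimension $n-k$, and let $\X$ be determinantal associated with $H$. Then $\X\in\cF_k(\rG)$ almost surely. For every $F\in\cF_k(\rG)$ and every $\Z$-basis $(\beta_1,\dots,\beta_k)$ of $B^1(\rG,F)$,
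\[
\P(\X=F)=\frac{\big|\det\big(\beta_j(c_i)\big)\big|^2\,\ux^F}{\rT(\ux)\det(Q\Delta^{-1}Q^\dagger)}.
\]
\end{theorem}

\begin{proof}
For a set $F$ of $n-k$ edges, we evaluate in two ways
\[
D(F)=\det\begin{pmatrix}Q\\d_F\end{pmatrix}.
\]

First we eliminate $Q$. Since $H=d(\ker Q)$ and $d$ is injective, $\ker Q$ has dimension $n-k$, and $Q$ is onto. Let the columns of $W$ be a basis of $\ker Q$, so that those of $A=dW$ are a basis of $H$. Lemma~\ref{lem:elim} over $\K$ gives $D(F)=u\det(d_FW)=u\det A_F$, with $u\neq0$ independent of $F$. By Lemma~\ref{lem:law}, $\X$ has $n-k$ edges and $\P(\X=F)$ is proportional to $|D(F)|^2\ux^F$.

Next we eliminate $d_F$. By Lemma~\ref{lem:onto}, $D(F)$ vanishes unless $F$ is acyclic, in which case $d_F$ is onto over $\Z$. Writing $\beta_j=df_j$, the functions $f_j$ form a $\Z$-basis of its kernel. Lemma~\ref{lem:elim} over $\Z$ gives $D(F)=\pm\det(Qf_1\ \cdots\ Qf_k)=\pm\det(\beta_j(c_i))$.

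To find the denominator, append the $k$ rows of $Q$ to $d$ and give each of them the weight $t$. By \eqref{eq:CB}, the sum of $|D(F)|^2\ux^F$ over all $F$ is the coefficient of $t^k$ in
\[
\det(\Delta+tQ^\dagger Q)=\det\Delta\,\det(\Id+tQ\Delta^{-1}Q^\dagger),
\]
where we used $\det(\Id+BC)=\det(\Id+CB)$. This coefficient is $\rT(\ux)\det(Q\Delta^{-1}Q^\dagger)$.
\end{proof}

\subsection{Symanzik spanning forests}\label{sec:symanzik}

Let us translate Theorem~\ref{thm:acyclic} into the form \eqref{eq:introF}. Let $q_i\in\K^\rV$ be the complex conjugate of the boundary of $c_i$, with its coefficient at $o$ included. Then $q_i$ has sum zero and
\[
df(c_i)=\sum_{v\in\rV}\overline{q_i(v)}f(v)=\langle q_i,f\rangle.
\]
Every function with sum zero arises in this way, by Lemma~\ref{lem:onto}, and $Q$ is onto exactly when the $q_i$ are linearly independent. If $V_1,\dots,V_k$ are the vertex sets of the trees of $F$ that avoid $o$, we may take $\beta_j=d\one_{V_j}$, and the weight of $F$ becomes $|\det(q_i(V_j))|^2\ux^F$. The root is arbitrary, and hence so is the omitted tree.

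Now let $h_j$ be the $j$-th column of $\Delta^{-1}Q^\dagger$. Then $\langle dh_j,df\rangle=\langle q_j,f\rangle$ when $f(o)=0$, and so for all $f\in\K^\rV$, since both sides vanish on constants. Thus the Laplacian of $h_j$ on the whole of $\rV$ is $q_j$. In other words, $h_j=Gq_j$ up to a constant, where $G$ is the inverse of the Laplacian on functions with sum zero. Therefore
\[
(Q\Delta^{-1}Q^\dagger)_{ij}=\langle q_i,Gq_j\rangle=\langle dh_i,dh_j\rangle.
\]
The middle expression gives \eqref{eq:introF}. The last one gives the partition function as written in \cite[Proposition 8.4]{KL}, because $dh_j$ is the projection on $\im d$ of the form that represents $\alpha\mapsto\alpha(c_j)$.

\section{Measured matroids}\label{sec:matroids}

The proof of Theorem~\ref{thm:connected} carries over to linear matroids. The only change is that the unit in Lemma~\ref{lem:elim} has to be computed.

\subsection{Linear matroids and their weights}

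Let $S$ be a weighted finite set as in Section~\ref{sec:toolbox}. Let $\partial:\K^S\to U$ be a linear map of rank $n$, where $U$ is a finite-dimensional space whose dual carries an inner product. Let $d:U^*\to\K^S$ be its transpose and $d^*$ the adjoint of $d$. The bases of the matroid $\cM$ represented by $\partial$ are the $n$-element sets $T\subseteq S$ such that $\partial$ is injective on $\K^T$. As in \cite{KL}, the weight $w(T)$ is defined by requiring that the principal minor of $dd^*$ indexed by $T$ be $w(T)\ux^T$, and we put $\mathsf B(\ux)=\sum_Tw(T)\ux^T$.

Let $\cB_k$ be the family of sets of $n+k$ elements that contain a basis. Suppose that $K\in\cB_k$ contains the basis $T$, and write $K\setminus T=\{e_1,\dots,e_k\}$. For each $j$, there is a unique $z_j\in\ker\partial$ supported on $T\cup\{e_j\}$ with coefficient $1$ at $e_j$. These vectors form the \emph{fundamental basis} of $\ker\partial\cap\K^K$ induced by $T$.

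\subsection{The determinantal measure}

We still write $\Pi$ for the orthogonal projection on $(\im d)^\perp=\ker d^*$.

\begin{theorem}[Kassel--L\'evy]\label{thm:matroid}
Let $H=\im d\oplus\Vect(\theta_1,\dots,\theta_k)$ have dimension $n+k$, and let $\X$ be determinantal associated with $H$. Then $\X\in\cB_k$ almost surely. For every $K\in\cB_k$ and every basis $T\subseteq K$ of $\cM$, with fundamental basis $(z_1,\dots,z_k)$,
\[
\P(\X=K)=\frac{w(T)\,\big|\det\big(\theta_i(z_j)\big)\big|^2\,\ux^K}{\mathsf B(\ux)\det\big(\langle\Pi\theta_i,\Pi\theta_j\rangle\big)}.
\]
\end{theorem}

\begin{proof}
Restricting $d$ to $(\ker d)^\perp$ changes neither $dd^*$, nor $\im d$, nor its annihilator $\ker\partial$. After choosing an orthonormal basis of that space, we may thus assume that $d$ is an injective $S\times n$ matrix and that $\partial={}^td$. Then $dd^*=dd^\dagger\Lambda$, so $w(T)=|\det d_T|^2$, and $\mathsf B(\ux)=\det(d^\dagger\Lambda d)$ by \eqref{eq:CB}.

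Apply Lemma~\ref{lem:law} to $A=(d\ \ \Theta)$. Equations \eqref{eq:minorK} and \eqref{eq:gram} used nothing about graphs, and the second gives the denominator. If a set $K$ of $n+k$ elements contains no basis, the rows of $\partial_K$ are dependent and $\det A_K=0$. Otherwise $\partial_K$ is onto, and Lemma~\ref{lem:elim} over $\K$, with $Z=(z_1\ \cdots\ z_k)$, gives $\det A_K=u\det(\theta_i(z_j))$. To find $u$, take as rows of $L$ in that lemma the coordinate forms of $e_1,\dots,e_k$. Then $LZ=\Id$, while the left-hand side is $\pm\det d_T$. Hence $|u|^2=w(T)$.
\end{proof}

\section{A further example}\label{sec:mixed}

In \cite[Section 14.2.1]{KL}, Kassel and L\'evy consider subspaces obtained by cutting down $\im d$ and then enlarging the result. They note that iterating their theorem should give the weights. Elimination gives them in one step.

Keep the notation $q_i$, $Q$, $W$ of Section~\ref{sec:subgraphs}, and let $H=d(\ker Q)\oplus\Vect(\theta_1,\dots,\theta_\ell)$ have dimension $n-k+\ell$. Let $I$ be a subgraph with that many edges, and let $V_1,\dots,V_a$ be the vertex sets of its components that avoid $o$. Choose a maximal forest $F\subseteq I$. The set $I\setminus F$ has $b=a-k+\ell$ edges $e_1,\dots,e_b$, and we let $z_i$ be the cycle of $F\cup\{e_i\}$ with coefficient $1$ at $e_i$. By Lemma~\ref{lem:onto}, we can choose $g_j\in\K^{\rV'}$ with $dg_j=\theta_j$ on $F$.

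\begin{proposition}
If $\X$ is determinantal associated with $H$, then $\P(\X=I)$ is proportional to
\[
\left|\det\begin{pmatrix}
\big(\langle q_i,\one_{V_j}\rangle\big)_{i\le k,\,j\le a}&\big(\langle q_i,g_j\rangle\big)_{i\le k,\,j\le\ell}\\[4pt]
0&\big(\theta_j(z_i)\big)_{i\le b,\,j\le\ell}
\end{pmatrix}\right|^2\ux^I.
\]
\end{proposition}

\begin{proof}
The columns of $A=(dW\ \ \Theta)$ form a basis of $H$. By Lemma~\ref{lem:elim} applied to $(Q\ \ 0)$,
\[
\det\begin{pmatrix}Q&0\\d_I&\Theta_I\end{pmatrix}=u\det A_I,
\]
with $u\ne0$ independent of $I$. Subtracting combinations of the first $n$ columns, replace the column $(0,\theta_j)$ by $(-Qg_j,\theta_j-dg_j)$. The form $\theta_j-dg_j$ vanishes on $F$, so its value at $e_i$ is $\theta_j(z_i)$. The rows indexed by $F$ now read $(d_F\ \ 0)$. This matrix is onto over $\Z$, and a basis of its kernel consists of the vectors $(\one_{V_j},0)$ and the last $\ell$ coordinate vectors. Eliminating it yields the stated determinant, up to signs of rows and columns, and Lemma~\ref{lem:law} concludes the proof.
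\end{proof}

\end{document}
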